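# Race, Then Accommodate: A Short Proof of the Pacing Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fudenberg and Koh (2026a) study two firms whose technology can outrun a rising safety threshold. Their main theorem gives two hazard cutoffs that determine when racing and pacing are Markov perfect equilibria. We give a short, self-contained proof of the full theorem. In place of verifying a Bellman equation, it uses two comparisons of paths: a firm with a smaller lead develops more slowly, and a firm above safety has no use for intermediate speeds. The hazard is never differentiated, so their smoothness assumption can be dropped.

## 1 Introduction

An AI firm that slows down gives up ground to its rival, and the rival shares in the safety that results. Fudenberg and Koh (2026a), henceforth FK, show that restraint can nevertheless be an equilibrium. In their game, a pacing profile is a Markov perfect equilibrium (MPE) when the hazard of disaster is above one cutoff, and racing is an MPE when it is below a second, higher cutoff. The hard part of this theorem concerns a leader whose rival is catching up. The leader can change speed as often as it likes. Why is it enough to race, then pause, then keep pace with safety?

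FK answer by verification. They first solve a one-dimensional control problem. They then build a candidate value for the leader, sign a cross-partial derivative, and show that accommodation stays optimal once begun. Finally, they check the Bellman inequality region by region, and smooth the candidate to cover paths along switching boundaries.

We start instead from an optimal path, which exists by compactness, and find its shape from two observations. First, a smaller lead makes a firm slower. Since the lead only shrinks, a firm that has begun to move back toward safety never moves away again. Second, a concave hazard makes the payoff convex in the path, so above safety the firm can confine itself to racing and pausing. Together these leave at most one switch from racing to pausing. The same argument covers a leader, a tied firm, and a firm whose rival always races.

The theorem is FK's; our contribution is this solution of the control problem, which replaces their Lemma 6 and Steps 1–4 of their Lemma 9. The passage from the control problem to equilibrium follows their Lemmas 5, 7 and 8 and their comparison for the follower. We prove those steps in full and assume none of their results.

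**Related work.** The proof draws on several literatures.

*AI races.* Armstrong, Bostrom, and Shulman (2016), Fudenberg and Koh (2026b), and Gan (2026) study other models of competition under a shared risk of disaster. FK's is the only proof of the present theorem that we know. They show that the leader's stopping region shrinks as its lead grows, by differentiating explicit payoff formulas. We prove a comparison of whole paths first, and use it to show that the problem is a stopping problem.

*Monotone optimal paths.* Dechert and Nishimura (1983) and Hartl (1987) show that optimal paths are monotone in stationary problems with one state variable; see also Jaakkola and Wagener (2025). We borrow the idea of comparing two dates at which a path has the same level. Our problem has a second state variable, the lead, so its paths can rise before they fall. The cutoff for tied firms is an indifference point of the kind in Skiba (1978).

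*Comparative statics and extreme points.* Selecting an extreme optimizer and exchanging pieces of two solutions is in the spirit of Topkis (1978). Comparing payoffs under increasing weights through their tail integrals is a device of Quah and Strulovici (2009, 2013). Our convexity step is Bauer's (1958) maximum principle, carried out with a perturbation like that in Lindenstrauss (1966).

## 2 Model

### 2.1 Development, risk, and payoffs

The model is FK's. Firm $i\in\{1,2\}$ has an absolutely continuous capability $A_{it}$, whose speed lies in $[0,1]$. The safety threshold is $X_t=X_0+gt$, with $0<g<1$. A firm *races* at speed one, *pauses* at speed zero, and *paces* when it moves along the threshold at speed $g$. At a state $S=(A_1,A_2,X)$, the *distance* above safety is $D=\max\{A_1,A_2\}-X$ and the *lead* is $G=|A_1-A_2|$.

Disaster ends all profits and has hazard
$$
\lambda(D)=\begin{cases}0,&D\le 0,\\ \lambda_0+\phi(D),&D>0.\end{cases}
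$$
Here $\lambda_0\ge0$, and $\phi$ is continuous, nondecreasing and concave, with $\phi(0)=0$. FK also take $\phi$ to be twice continuously differentiable, which we do not need. Thus $\lambda$ is nondecreasing, lower semicontinuous, continuous except possibly at zero, and concave on $[0,\infty)$.

A path gives firm $i$, with rival $j$, the payoff
$$
\int_0^\infty \exp\Big\{-rt-\int_0^t\lambda(D_s)\,ds\Big\}\,e^{\alpha A_{it}-\beta A_{jt}}\,dt,
$$
where $\alpha>\beta>0$ and $r>\alpha-\beta$. We call $e^{\alpha A_i-\beta A_j}$ the firm's *flow*, and write
$$
c:=\alpha-\beta,\qquad v:=1-g,\qquad \delta:=r-c>0.
$$

### 2.2 Strategies and admissible paths

A *history* is a feasible state path up to some date, from any initial state, along which disaster has not occurred. A *strategy* assigns speeds to histories in a progressively measurable way. It is *Markov* if it is a Borel function of the current state.

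Discontinuous strategies need not determine play, so FK regularize them. For histories $h,h'$ ending at dates $t,t'$, let $d(h,h')=|t-t'|+\sup_s\|S_{s\wedge t}-S'_{s\wedge t'}\|$. For a profile $\sigma$, let
$$
K[\sigma](h)=\bigcap_{\varepsilon>0}\overline{\operatorname{co}}\,\{\sigma(h'):d(h,h')<\varepsilon\}.
$$
A continuation of $h$ is *admissible* if, at almost every date, its pair of speeds lies in $K[\sigma]$ evaluated at the history so far. Let $V_i(\sigma,h)$ be the supremum of firm $i$'s continuation payoff over admissible continuations.

**Definition 1 (Equilibrium).** A Markov profile $\sigma$ is an *MPE* if $V_i((\sigma_i',\sigma_j),h)\le V_i(\sigma,h)$ for each firm $i$, each history $h$, and each strategy $\sigma_i'$, Markov or not. An *outcome* of $\sigma$ is an admissible path that attains both firms' values.

We use three properties of admissibility.

- **(K1)** A path whose speeds are the prescribed ones almost everywhere is admissible.
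- **(K2)** Suppose $\sigma_j$ is Markov and equals one on an open set of states. Then, whatever the other strategy, firm $j$ races at almost every date at which an admissible path is in that set.
- **(K3)** A Markov profile has an admissible path from every state.

The first holds because $\sigma(h)\in K[\sigma](h)$, and the second because nearby histories end at nearby states. For the third, translating a history shows that every nearby state is the end of a nearby history. For Markov $\sigma$, therefore, $K[\sigma]$ equals the same regularization taken over states. That correspondence is bounded and upper semicontinuous, with nonempty compact convex values. A differential inclusion with such a right-hand side has a global solution from every initial point (Filippov, 1988, §7).

## 3 Equilibrium

### 3.1 Racing and pacing strategies

All the benchmark payoffs come from one control problem. A *plan* is a nondecreasing, 1-Lipschitz function $u$ on $[0,\infty)$ with $u_0=0$. It records the capability a firm has forgone relative to racing, so the firm's speed is $1-\dot u_t$. We call a pointwise larger plan *slower*.

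Suppose the firm starts at distance $D\in\mathbb R$ with lead $G$, and its rival races until it catches up and matches the firm from then on. Under plan $u$, the distance and lead at date $t$ are
$$
D_t=D+vt-u_t,\qquad G_t=(G-u_t)_+ .
$$
Per unit of initial flow, the firm earns
$$
J(u;D,G)=\int_0^\infty Z_t\,dt,\qquad
Z_t=\exp\Big\{-\delta t-cu_t-\beta\min\{u_t,G\}-\int_0^t\lambda(D_s)\,ds\Big\}.
\tag{J}
$$
Let $W(D,G)=\sup_uJ(u;D,G)$. We allow $G=0$, which describes a tie, and $G=\infty$, which describes a rival that never catches up.

For $\tau\in[0,\infty]$, define
$$
u^\tau_t=\big(\min\{t-\tau,\;D+vt\}\big)_+ .
$$
From $D\ge0$, this plan races until $\tau$ and then *accommodates*: it pauses until safety arrives and paces afterward. From $D<0$, the plan $u^0$ races to safety and then paces. The plan $u^\infty=0$ races forever. Set
$$
C(D,G)=J(u^0;D,G),\qquad P(D)=C(D,0),\qquad R(D)=J(u^\infty;D,G),
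$$
noting that $R$ does not depend on $G$. The *effective hazard* $\lambda^{\mathrm{eff}}$ is defined by the first of the following equalities, and the other two are immediate from (J):
$$
R(0)=\frac1{\delta+\lambda^{\mathrm{eff}}},\qquad
P(0)=\frac1{\delta+vc},\qquad
C(0,\infty)=\frac1{\delta+v\alpha}.
\tag{E}
$$

**Definition 2 (Racing).** Under $\sigma^R$, both firms race at all states.

**Definition 3 (Pacing).** Suppose $P(0)\ge R(0)$. Let $\bar D$ be the nonnegative root of $P=R$, which exists and is unique by Lemma 4. Under $\sigma^P$, a firm that is strictly behind races. A tied firm chooses $a^*(D)$ and a strict leader chooses $b(D,G)$, where
$$
a^*(D)=\begin{cases}g,&D=0,\\0,&0<D\le\bar D,\\1,&\text{otherwise,}\end{cases}
\qquad
b(D,G)=\begin{cases}a^*(D),&P(0)>R(0)\text{ and }W(D,G)=C(D,G),\\1,&\text{otherwise.}\end{cases}
$$

FK state the leader's rule in terms of $V_L$, its optimal value against a racing follower when catch-up pays $\max\{P,R\}$. Lemma 4 shows that $W(D,0)=\max\{P(D),R(D)\}$. Hence $V_L=e^{\beta G}W$, and Definition 3 is their profile. Their stopping formula for $V_L$, a maximum over the plans $u^\tau$ that stop by distance $\bar D$ or never, follows from Lemmas 3 and 4.

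### 3.2 Markov perfect equilibria

**Theorem 1 (Fudenberg and Koh).**

(a) *Low hazard.* When $\lambda^{\mathrm{eff}}<(1-g)(\alpha-\beta)$, the profile $\sigma^R$ is an MPE, and permanent pacing from a tie on safety is not an outcome of any MPE.

(b) *Intermediate hazard.* When $(1-g)(\alpha-\beta)\le\lambda^{\mathrm{eff}}\le(1-g)\alpha$, each of $\sigma^R$ and $\sigma^P$ is an MPE.

(c) *High hazard.* When $\lambda^{\mathrm{eff}}>(1-g)\alpha$, the profile $\sigma^P$ is an MPE and $\sigma^R$ is not.

Each of these equilibria has finite payoffs and an outcome from every state.

By (E), both cutoffs compare racing with pacing from the safety threshold. The lower one makes the comparison at $G=0$, and the upper one at $G=\infty$. They differ because forgone capability costs a leader $\alpha$ in log profit, but costs a tied firm only $\alpha-\beta$, since its rival slows too.

The same difference drives the proof. With a smaller lead, the cheaper rate applies sooner, so the firm is slower (Lemma 2). If its distance fell and later rose through the same level, it would be faster on the second visit although its lead was smaller. The distance therefore has a single peak, and convexity fixes the speeds on either side of it (Lemma 3). Lemma 2 also disciplines the follower: by holding back it only widens the lead, which cannot bring the leader's pause forward. The proofs are in Appendix A.

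## References

Armstrong, S., N. Bostrom, and C. Shulman (2016). Racing to the precipice: a model of artificial intelligence development. *AI & Society* 31, 201–206.

Bauer, H. (1958). Minimalstellen von Funktionen und Extremalpunkte. *Archiv der Mathematik* 9, 389–393.

Dechert, W. D., and K. Nishimura (1983). A complete characterization of optimal growth paths in an aggregated model with a non-concave production function. *Journal of Economic Theory* 31, 332–354.

Filippov, A. F. (1988). *Differential Equations with Discontinuous Righthand Sides*. Kluwer.

Fudenberg, D., and A. Koh (2026a). Cooperating against catastrophe. arXiv:2609.28291.

Fudenberg, D., and A. Koh (2026b). Racing to ruin. arXiv:2607.27638.

Gan, L. (2026). Prizes, shared hazard, and the speed of frontier AI. arXiv:2611.04266.

Hartl, R. F. (1987). A simple proof of the monotonicity of the state trajectories in autonomous control problems. *Journal of Economic Theory* 41, 211–215.

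Jaakkola, N., and F. Wagener (2025). Monotone optimal trajectories. Tinbergen Institute Discussion Paper 2025-061/II.

Lindenstrauss, J. (1966). A short proof of Liapounoff's convexity theorem. *Journal of Mathematics and Mechanics* 15, 971–972.

Quah, J. K.-H., and B. Strulovici (2009). Comparative statics, informativeness, and the interval dominance order. *Econometrica* 77, 1949–1992.

Quah, J. K.-H., and B. Strulovici (2013). Discounting, values, and decisions. *Journal of Political Economy* 121, 896–939.

Skiba, A. K. (1978). Optimal growth with a convex-concave production function. *Econometrica* 46, 527–539.

Topkis, D. M. (1978). Minimizing a submodular function on a lattice. *Operations Research* 26, 305–321.

## A Proofs

### A.1 The control problem

Call a plan *cautious* at $(D,G)$ if it is optimal there and no other optimal plan is slower. The *tail* of $u$ at date $t$ is the plan $s\mapsto u_{t+s}-u_t$.

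**Lemma 1 (Optimal plans).** At every $(D,G)$:

(i) A cautious plan exists.

(ii) The tail at $t$ of an optimal plan is optimal at $(D_t,G_t)$. The same holds for cautious plans.

(iii) Every optimal plan satisfies $u\le u^0$. It therefore races while below safety, and never falls below safety after reaching it.

*Proof.* (i) By Arzelà–Ascoli, plans form a compact set under locally uniform convergence. Since $\lambda$ is lower semicontinuous and $Z_t\le e^{-\delta t}$, Fatou's lemma makes first $Z_t$ and then $J$ upper semicontinuous in $u$. So the optimal plans form a nonempty compact set. A plan that maximizes $\int_0^\infty e^{-t}u_t\,dt$ on this set is cautious.

(ii) We have $J(u;D,G)=\int_0^tZ_s\,ds+Z_t\,J(\text{tail};D_t,G_t)$, and the tail can be replaced by any plan.

(iii) If $u_t>u^0_t$, then $u^0_t<t$, so $u^0_t=(D+vt)_+$ and neither plan is above safety at $t$. Thus $\min\{u,u^0\}$ has the same hazard as $u$ at all dates, and a strictly higher flow wherever it differs from $u$. ∎

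**Lemma 2 (A smaller lead makes the firm slower).** Let $\tilde G\le G$. If $u$ is optimal at $(D,G)$ and $\tilde u$ is cautious at $(D,\tilde G)$, then $\tilde u\ge u$.

*Proof.* Write $Z,J$ for the quantities in (J) at lead $G$, and $\tilde Z,\tilde J$ for those at lead $\tilde G$.

*Step 1: $\tilde J(u)\ge\tilde J(w)$ for every plan $w\le u$.* For $y>0$, let
$$
Y_y(w)=\int_{\{t:\,w_t\ge y\}}Z_t(w)\,dt
$$
be the part of the payoff earned after $y$ has been forgone. We claim that $Y_y(u)\ge Y_y(w)$. This is clear if $w$ never reaches $y$. Otherwise, let $s\le s'$ be the first dates at which $u$ and $w$ reach $y$.

Let $\hat u$ follow $u$ up to $s$, and put $\hat u_{s+t}=w_{s'+t}$ for $t\ge0$. By date $s$, this plan has accumulated no more hazard than $w$ has by $s'$. It then repeats the values of $w$ at weakly earlier dates, hence at weakly lower distances and with weakly less discounting. So $Z_{s+t}(\hat u)\ge Z_{s'+t}(w)$. Since $u$ is optimal and agrees with $\hat u$ up to $s$,
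$$
Y_y(u)\ge Y_y(\hat u)\ge Y_y(w).
$$

For any plan $w$, (J) gives
$$
\frac{\tilde Z_t(w)}{Z_t(w)}=e^{\beta(\min\{w_t,G\}-\min\{w_t,\tilde G\})}
=1+\int_{\tilde G}^{G}\beta e^{\beta(y-\tilde G)}\,\mathbf 1\{w_t\ge y\}\,dy,
$$
where the integral is zero if $\tilde G=G$. Therefore
$$
\tilde J(w)=J(w)+\int_{\tilde G}^{G}\beta e^{\beta(y-\tilde G)}\,Y_y(w)\,dy .
$$
Among plans $w\le u$, both terms are largest at $w=u$.

*Step 2: exchange the plans where they are out of order.* Suppose $\tilde u<u$ on some maximal interval $(t_0,t_1)$. The plans agree at $t_0$, so by passing to tails we may take $t_0=0$. Exchange them on $(0,t_1)$: let $w$ follow $\tilde u$ and then $u$, and let $\tilde w$ follow $u$ and then $\tilde u$. We claim that
$$
\tilde J(\tilde w)-\tilde J(\tilde u)\;\ge\;\tilde J(u)-\tilde J(w)\;\ge\;0 .
$$
The second inequality is Step 1. The first is an identity if $t_1=\infty$. If $t_1<\infty$, all four plans reach the same state at $t_1$ when the initial lead is $\tilde G$. Let $U$ and $\tilde U$ be the payoffs of the tails of $u$ and $\tilde u$ from that state. The left side exceeds the middle by
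$$
\big[\tilde Z_{t_1}(u)-\tilde Z_{t_1}(\tilde u)\big]\,\big[\tilde U-U\big].
$$
The first factor is nonnegative because $u$ reaches the same capability with no more hazard. The second is nonnegative because the tail of $\tilde u$ is optimal. So $\tilde w$ is optimal at $(D,\tilde G)$ and slower than $\tilde u$, which contradicts caution. ∎

**Lemma 3 (Race, then accommodate).** If $D\ge0$, every cautious plan at $(D,G)$ equals $u^\tau$ for some $\tau\in[0,\infty]$.

*Proof.* Let $u$ be cautious. By Lemma 1(iii), $D_t\ge0$ at all dates.

*Step 1: above safety, the firm races or pauses almost everywhere.* Otherwise there are $\varepsilon>0$, a compact interval $I$ on which $D_t>0$, and a set $E\subseteq I$ of positive measure on which $\varepsilon\le\dot u\le1-\varepsilon$. Split $E$ into an earlier part $E_1$ and a later part $E_2$ of equal measure, and put $\xi_t=\int_0^t(\mathbf 1_{E_1}-\mathbf 1_{E_2})$. Then $\xi$ is nonnegative, is not identically zero, and vanishes outside $I$. For small $\eta>0$, both $u\pm\eta\xi$ are plans that never fall below safety.

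On the convex set of plans that never fall below safety, the exponent in (J) is convex, because $\min\{\cdot,G\}$ is concave and $\lambda$ is concave on $[0,\infty)$. So $J$ is convex there, and
$$
J(u+\eta\xi)+J(u-\eta\xi)\ge2J(u).
$$
Both perturbations are therefore optimal. The first is slower than $u$, a contradiction.

*Step 2: if $\Delta>0$ and $D_{s+\Delta}\le D_s$, then $D_{t+\Delta}\le D_t$ for all $t\ge s$.* If this failed at $t$, continuity would give $s'\in[s,t)$ with $D_{s'+\Delta}=D_{s'}$. The tails at $s'$ and $s'+\Delta$ are cautious and start at the same distance, and the later one starts with a weakly smaller lead. By Lemma 2 the later one is weakly slower, so $D_{t+\Delta}\le D_t$ after all.

*Step 3: the switching date.* Let $\tau$ be the infimum of the dates $s>0$ at which $D_s=0$ or $\dot D_s<0$, with $\tau=\infty$ if there are none. At any such date, $D_s\le D_{s-\Delta}$ for all small $\Delta>0$. By Step 2, the distance is then nonincreasing on $[s,\infty)$. It is therefore nonincreasing on $[\tau,\infty)$.

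By Step 1, $\dot D_t\in\{v,-g\}$ at almost every date with $D_t>0$. So the distance rises at rate $v$ before $\tau$. After $\tau$, it falls at rate $g$ until it reaches zero, where it stays. This is the plan $u^\tau$. ∎

Define the *accommodation set*
$$
\mathcal A=\{(D,G)\in[0,\infty)^2:\ W(D,G)=C(D,G)\}.
$$

**Lemma 4 (When to accommodate).**

(i) The set $\mathcal A$ is closed. If it contains $(D,G)$, it contains $(D,\tilde G)$ for every $\tilde G\in[0,G]$.

(ii) If $G\in\{0,\infty\}$, then $W(D,G)=\max\{C(D,G),R(D)\}$ for every $D$.

(iii) If $P(0)\ge R(0)$, then $P=R$ has exactly one root $\bar D\ge0$, and $(D,0)\in\mathcal A$ exactly when $0\le D\le\bar D$.

*Proof.* (i) For $D\ge0$, the hazard at date $t$ under $u^\tau$ is $\lambda(D+vt-(t-\tau)_+)$. Its argument is zero at no more than two dates, so dominated convergence makes $J(u^\tau;D,G)$ continuous on $[0,\infty)^2$. By Lemma 3, $\mathcal A$ is the set where $J(u^0;D,G)\ge J(u^\tau;D,G)$ for every $\tau$, so it is closed. If $u^0$ is optimal at $(D,G)$, then Lemmas 2 and 1(iii) show that a cautious plan $\tilde u$ at $(D,\tilde G)$ satisfies $u^0\le\tilde u\le u^0$.

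(ii) Optimal plans race to safety from below, so we may take $D\ge0$. Suppose $u^\tau$ is optimal and $\tau<\infty$. While accommodating, it passes through distance $D$, and its lead is still $G$. Its tail at that date is $u^0$, which is thus optimal at $(D,G)$.

(iii) Apply (ii) and Lemma 1(ii) with $G=0$. If $P\ge R$ at some $D\ge0$, then $P\ge R$ on $[0,D]$. If $R\ge P$ at $D$, then $R\ge P$ on $[D,\infty)$. Both functions are continuous, so it suffices to exclude two cases: $P\ge R$ on all of $[0,\infty)$, and $P=R$ on an open subinterval.

With $\ell(D)=\int_0^D\lambda$, a change of variables gives, for $D\ge0$,
$$
R(D)=\frac1v\int_D^\infty e^{-[\delta(x-D)+\ell(x)-\ell(D)]/v}\,dx,
$$
$$
P(D)=\frac1g\int_0^D e^{-[r(D-x)+\ell(D)-\ell(x)]/g}\,dx+e^{-[rD+\ell(D)]/g}P(0).
$$
Let $\theta(D)=\delta+vc+\lambda(D)$. Differentiating on $(0,\infty)$ yields
$$
g\,(P'+cP)=1-\theta P,\qquad v\,(R'+cR)=\theta R-1 .
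$$
In the first case, $P=W(\cdot,0)\ge1/\theta$, since the plan $u_t=vt$ holds the distance constant and earns $1/\theta(D)$. Hence $P'+cP\le0$, and $\theta(D)\ge1/P(D)\ge e^{cD}/P(0)$ for all $D\ge0$. In the second case, adding the two equations gives $P'+cP=0$, so $\theta=1/P$ is a positive multiple of $e^{cD}$ on the interval. Each conclusion contradicts the concavity of $\theta$. ∎

### A.2 Proof of Theorem 1

Fix a history and restart the clock at its final state. To show that a profile is an MPE, we exhibit one admissible path and show that neither firm earns more on any path that is admissible while its rival conforms. The exhibited path is then an outcome.

*Step 1: $\sigma^R$ is an MPE if and only if $\lambda^{\mathrm{eff}}\le v\alpha$.* By (E), the condition says that $R(0)\ge C(0,\infty)$. Suppose it holds. Racing forever is then optimal at $(0,\infty)$ by Lemma 4(ii). It is optimal at $(D,\infty)$ for $D>0$ by Lemma 1(ii), and for $D<0$ by Lemma 1(iii). Thus $W(D,\infty)=R(D)$ for all $D$.

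By (K2), a conforming rival races throughout. A firm that starts weakly behind cannot affect the hazard, and racing maximizes its flow. A leader that follows plan $u$ has flow $e^{ct-\alpha u_t}$ per unit of initial flow, and hazard at least $\lambda(D+vt-u_t)$. It therefore earns at most $W(D,\infty)=R(D)$ per unit of initial flow. Joint racing attains both bounds.

Conversely, suppose $R(0)<C(0,\infty)$, and take a leader on safety with lead $G>0$. Let it choose speed $g$ when strictly ahead and speed one otherwise. By (K1), it is admissible to pace until the rival catches up at date $G/v$ and then race. With $q=e^{-(\delta+v\alpha)G/v}<1$, this earns $(1-q)\,C(0,\infty)+qR(0)>R(0)$ per unit of initial flow.

*Step 2: if $\lambda^{\mathrm{eff}}<vc$, no MPE outcome paces forever from a tie on safety.* Such an outcome would give each firm the value $P(0)$ per unit of initial flow. Let one firm deviate to racing at all states. An admissible path exists by (K3). On it, the deviator is always weakly ahead, so the hazard is that of joint racing and its flow is at least that of joint racing. It earns at least $R(0)$, which exceeds $P(0)$ by (E).

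It remains to show that $\sigma^P$ is an MPE when $\lambda^{\mathrm{eff}}\ge vc$, that is, when $P(0)\ge R(0)$.

*Step 3: the prescribed path.* Definition 3 amounts to the following Borel rule:

> A firm races unless it is weakly ahead and $(D,G)\in\mathcal A$. In that case it paces if $D=0$ and pauses if $D>0$.

At ties this is Lemma 4(iii). At strict leads, Lemma 4(i) and (iii) show that $D\le\bar D$ on $\mathcal A$. If $P(0)=R(0)$, then $\bar D=0$ and $C(0,G)<P(0)=R(0)$ for $G>0$, so $\mathcal A$ contains no strict lead and the leader always races.

Take a cautious plan at the initial $(D,G)$. By Lemmas 1 and 3, it races until some date $\tau\in[0,\infty]$, no earlier than it reaches safety, and then accommodates. For $t\ge\tau$, its state $(D_t,G_t)$ is in $\mathcal A$ by Lemma 1(ii). For $t<\tau$ it is not, since otherwise accommodating from $t$ would be a slower optimal plan.

Let the firm that is weakly ahead follow this plan, with capability $L_t$. Let the other have capability $F_t=\min\{L_t,F_0+t\}$. Both move at their prescribed speeds, so this path is admissible by (K1). The first firm earns $W(D,G)\le1/\delta$ per unit of initial flow, and the second firm's payoff is no larger than the first's. From any date $T$ at which they are tied, each has continuation payoff $e^{cL_T}W(L_T-X_T,0)$, by Lemma 1(ii).

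*Step 4: a leader or tied firm cannot gain.* Let firm $i$ use any strategy against $\sigma_j^P$, and take any admissible path. By (K2), firm $j$ races while strictly behind. The positive part of $\min\{A_{it},A_{j0}+t\}-A_{jt}$ thus starts at zero and is nonincreasing, so
$$
A_{jt}\ge\min\{A_{it},\,A_{j0}+t\}\quad\text{for all }t.
$$
Also, the hazard is at least $\lambda(A_{it}-X_t)$.

If firm $i$ starts weakly ahead, the right side of the display is the rival's path assumed in (J). So firm $i$ earns at most $W(D,G)$ per unit of initial flow, which is its prescribed payoff. If it starts weakly behind, the right side is $A_{it}$, and the same comparison bounds its payoff by
$$
e^{cA_{i0}}\,W(A_{i0}-X_0,\,0).
\tag{T}
$$

*Step 5: a follower cannot gain.* Now let firm $i$ start strictly behind. We first show that $A_{jt}\ge L_t$ at all dates, however firm $i$ deviates.

Suppose firm $j$ has raced up to a date $t<\tau$. The distance is then $D+vt$ and its lead is at least $G$. Since $(D+vt,G)\notin\mathcal A$, Lemma 4(i) puts the actual state outside the closed set $\mathcal A$. By (K2), firm $j$ races for some time longer. It therefore races until $\tau$. After $\tau$, we have $L_t=\max\{L_\tau,X_t\}$. Firm $j$'s capability cannot decrease, and it cannot fall below $X_t$, because firm $j$ races on the open set $\{A_j<X\}$. This proves $A_{jt}\ge L_t$.

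Let $T\in(0,\infty]$ be the first date at which $A_{iT}=L_T$. Before $T$, we have $A_{it}\le F_t$ and $A_{jt}\ge L_t$. The deviator's flow is therefore no higher, and the hazard no lower, than on the prescribed path. If $T=\infty$, it has gained nothing.

If $T<\infty$, then $L_T=A_{iT}\le F_0+T$, so the firms are tied at $T$ on the prescribed path. The deviator is weakly behind at $T$, so (T) bounds its continuation payoff by $e^{cL_T}W(L_T-X_T,0)$. By Step 3, this is its prescribed continuation payoff, and it survives to $T$ with no greater probability. Again it has gained nothing.

Steps 3–5 show that $\sigma^P$ is an MPE whenever $\lambda^{\mathrm{eff}}\ge(1-g)(\alpha-\beta)$. Together with Steps 1 and 2, this proves (a), (b), and (c). ∎
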